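\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{On a Short Proof of Dispersive Decay for Discrete 3D\\
Schr\"odinger and Klein-Gordon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
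\maketitle

\begin{abstract}
{\em Kopylova's $t^{-3/2}$ decay on the cubic lattice is deduced from a scalar
Riccati inequality, without expanding or differentiating the resolvent.
The condition on the weight improves from $\si>11/2$ to $\si>3/2$.}
\end{abstract}

{\em Keywords}: lattice Schr\"odinger operator, Klein-Gordon equation,
local decay, Duhamel formula, Riccati inequality.

{\em 2020 Mathematics Subject Classification}: 39A12, 35Q41, 47A40.

\section{Introduction}

This note concerns the large time behaviour of solutions to
\begin{equation}\label{Schr}
 i\dot\psi(x,t)=H\psi(x,t),\qquad \psi(\cdot,0)=\psi_0,\qquad x\in\Z^3,\quad t\in\R,
\end{equation}
where
\[
 H=H_0+V,\qquad H_0f(x)=-\Delta f(x)=6f(x)-\sum_{|y-x|=1}f(y).
\]
The potential is taken from the class $\cV$ of real functions whose support
$S=\supp V$ is finite. We write $l^2_\si$ for the space with the norm
$\|f\|_\si=\|(1+|x|^2)^{\si/2}f\|_{l^2(\Z^3)}$, and $B(\si,\si')$ for the bounded
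operators $l^2_\si\to l^2_{\si'}$, with the norm $\|\cdot\|_{\si,\si'}$.
{\em Unless stated otherwise, $\si>3/2$ is arbitrary and fixed.}

The spectrum of $H_0$ is $[0,12]$. As $V$ has finite rank, the spectrum of $H$
outside $[0,12]$ is a finite set of eigenvalues $\mu_1,\dots,\mu_n$ of finite
multiplicity. Let $P_j$ be their orthogonal eigenprojections, so that
$P_c=I-\sum P_j$ is the spectral projection of $H$ for $[0,12]$.
We prove that for generic $V\in\cV$ (Definition \ref{gen})
\begin{equation}\label{main}
 \Big\|e^{-itH}-\sum_{j=1}^n e^{-it\mu_j}P_j\Big\|_{\si,-\si}
 =\cO(|t|^{-3/2}),\qquad t\to\pm\infty .
\end{equation}
For $\si>11/2$ this is the main theorem of Kopylova \cite{K}. Her two principal
statements on the resolvent $R(\om)=(H-\om)^{-1}$ are obtained on the way, both in
$B(\si,-\si)$ with $\si>3/2$:\\
a) the boundary values $R(\om\pm i0)$ exist on $[0,12]$;\\
b) $R(\om_k+\om)=R(\om_k\pm i0)+\cO(|\om|^{1/2})$ as $\om\to0$, $\pm\Im\om>0$, at
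each of the critical points $\om_k=4k$, $k=0,1,2,3$.\\
The same argument yields her asymptotics for the Klein-Gordon equation
\begin{equation}\label{KG}
 \ddot\psi=(\Delta-m^2-V)\psi,\qquad m>0.
\end{equation}

We turn to earlier work. The proof in \cite{K} follows Jensen and Kato \cite{JK}.
It requires the asymptotics of $R$, $R'$ and $R''$ at the points $\om_k$, and most
of that paper is spent on them, above all at the saddle values $4$ and $8$.
Chen, Huang and Yao \cite{CHY} recently treated decaying potentials and singular
thresholds. They build on the expansions of \cite{K} and also take $\si>11/2$.
For $V=0$ the estimate \eqref{main} with $\si>3/2$ is contained in Korotyaev and
M{\o}ller \cite[\S2]{KM}, who also obtain H\"older continuity of the free resolvent
by integrating in time. Muminov and Ruziboev \cite{MR} prove $l^1\to l^\infty$ decay
for small potentials by summing the Dyson series. In other settings, large
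potentials have been handled by Wiener-type inversion theorems: see \cite{BG} for
$\R^3$ and \cite{EKT} for $\Z$. The uniqueness statement of Lemma \ref{uniq} is due
to Shaban and Vainberg \cite{SV} at noncritical energies, and to Isozaki and Morioka
\cite{IM} and Nomura and Taira \cite{NT} at $4$ and $8$. We follow the scheme of
\cite{SV,IM}, with a division with remainder in place of their appeal to several
complex variables and algebraic geometry.

The step which we believe to be new is Lemma \ref{ric}. Let $u(t)$ measure the size
of $e^{-itH}P_c$ on $S$, and put $Y(t)=1+\int_0^tu$. Cutting the evolution at an
intermediate time and averaging over the cut gives
\[
 Y'(t)\le Ct^{-3/2}Y(t)^2 .
\]
Thus either $Y$ is bounded, and \eqref{main} follows, or $Y(t)\ge c\sqrt t$.
Plancherel's theorem excludes the second case as soon as the spectral density is
bounded. That use of Plancherel's theorem is Kato's smoothing argument \cite{Ka}.
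Applying the Duhamel formula on both sides is also a familiar device (see \cite{Sch}),
and the idea that a weak local decay can improve itself goes back at least to
Morawetz \cite{Mo}.

As a result, the proof of \eqref{main} involves no derivative of the resolvent, no
local analysis at the critical points and no Wiener lemma. Apart from elementary
operator theory it uses only van der Corput's lemma, Stone's formula and
Plancherel's theorem.

Continuity of the free and perturbed resolvents is established in \S\ref{s-free} and
\S\ref{s-pert}. The decay \eqref{main} is proved in \S\ref{s-time}, and its analogue
for \eqref{KG} in \S\ref{s-KG}. The Appendix records the consequence for scattering.

\section{Free resolvent}\label{s-free}

Under the transform $\widehat f(\theta)=\sum_xf(x)e^{i\theta x}$,
$\theta\in T^3=\R^3/2\pi\Z^3$, the operator $H_0$ acts as multiplication by
\[
 \phi(\theta)=6-2\cos\theta_1-2\cos\theta_2-2\cos\theta_3 .
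\]
We read off the properties of $R_0(\om)=(H_0-\om)^{-1}$ from the group
$U_0(t)=e^{-itH_0}$.

\subsection{Decay of the free group}

\begin{lemma}\label{free}
$\|U_0(t)\|_{\si,-\si}\le C(1+|t|)^{-3/2}$ for $t\in\R$.
\end{lemma}

\begin{proof}
By unitarity we may assume $|t|\ge1$. The operator $U_0(t)$ is the convolution with
\[
 U_0(t,z)=e^{-6it}\prod_{j=1}^3\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\Phi_j(s)}ds,
 \qquad \Phi_j(s)=2t\cos s-z_js .
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} states that
$|\int_Je^{i\Phi}|\le C\lambda^{-1/k}$ if $\Phi'$ is monotone and
$|\Phi^{(k)}|\ge\lambda$ on the interval $J$, where $k=1$ or $2$. Let $|z|\le|t|$, and
cut $[-\pi,\pi]$ at the multiples of $\pi/4$. On each piece $\Phi_j'$ is monotone, and
either $|\Phi_j'|\ge(\sqrt2-1)|t|$ or $|\Phi_j''|\ge\sqrt2|t|$. Hence
\begin{equation}\label{ker}
 |U_0(t,z)|\le C|t|^{-3/2},\qquad |z|\le|t| .
\end{equation}
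If $\chi$ is the indicator of the ball $|x|\le|t|/2$, then \eqref{ker} and unitarity give
\[
 |\langle U_0(t)f,g\rangle|\le C|t|^{-3/2}\|f\|_{l^1}\|g\|_{l^1}
 +\|(1-\chi)f\|_0\|g\|_0+\|f\|_0\|(1-\chi)g\|_0 .
\]
Since $\si>3/2$, we have $\|f\|_{l^1}\le C\|f\|_\si$ and
$\|(1-\chi)f\|_0\le C|t|^{-3/2}\|f\|_\si$, and likewise for $g$.
\end{proof}

\subsection{Limiting absorption principle}

\begin{prop}\label{lap0}
As a function with values in $B(\si,-\si)$, the resolvent $R_0$ extends from
$\C_\pm=\{\pm\Im\om>0\}$ to a bounded function $R_0^\pm$ on $\overline{\C}_\pm$, which
is H\"older continuous with exponent $1/2$.
\end{prop}

\begin{proof}
The integral
\[
 R_0^\pm(\om)=\pm i\int_0^\infty e^{\pm i\om t}U_0(\pm t)\,dt
\]
equals $R_0(\om)$ in $\C_\pm$. By Lemma \ref{free} it converges and is bounded on
$\overline{\C}_\pm$, and
\[
 \|R_0^\pm(\om)-R_0^\pm(\om')\|_{\si,-\si}
 \le C\int_0^\infty\min(2,|\om-\om'|t)\,t^{-3/2}dt=C'|\om-\om'|^{1/2}.\qedhere
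\]
\end{proof}

The functions $R_0^+$ and $R_0^-$ agree on $\R\setminus[0,12]$, and by continuity also
at $0$ and $12$. At all these points we drop the signs.

\section{Perturbed resolvent}\label{s-pert}

\subsection{Limiting absorption principle}

The operator $T^\pm(\om)=I+VR_0^\pm(\om)$ in $l^2_\si$ is a finite rank perturbation
of the identity, so it is invertible whenever it is injective. Its null vectors are
supported in $S$. Hence it is invertible if and only if
\[
 d^\pm(\om):=\det\big(\delta_{xy}+V(x)R_0^\pm(\om,x-y)\big)_{x,y\in S}\ne0 ,
\]
where $R_0^\pm(\om,x-y)$ is the kernel of $R_0^\pm(\om)$.

\begin{lemma}\label{uniq}
For every $V\in\cV$ and $0<\om<12$ we have $d^\pm(\om)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $T^\pm(\om)f=0$ and put $g=R_0^\pm(\om)f$. Then $f=-Vg$, so
$\widehat f$ is a trigonometric polynomial.

i) The number $\langle g,f\rangle=-\sum V|g|^2$ is real. Therefore
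\[
 \pm\Im\langle R_0(\om\pm i\ve)f,f\rangle=\frac1{8\pi^3}\int_{T^3}
 \frac{\ve|\widehat f(\theta)|^2d\theta}{(\phi(\theta)-\om)^2+\ve^2}\to0,\qquad\ve\to0+.
\]
It follows that $\widehat f$ vanishes at each point where $\phi=\om$ and
$\nabla\phi\ne0$. Otherwise the integrand would exceed $c/\ve$ on the part of the
layer $|\phi-\om|<\ve$ near that point, whose volume is at least $c\ve$.

ii) Write $\theta'=(\theta_2,\theta_3)$ and $\phi-\om=q(\theta')-2\cos\theta_1$.
Modulo $\phi-\om$ we have
$e^{i(k+1)\theta_1}+e^{i(k-1)\theta_1}\equiv qe^{ik\theta_1}$, which reduces every
integer power of $e^{i\theta_1}$ to the powers $0$ and $1$. Thus
\[
 \widehat f=(\phi-\om)\widehat h+a(\theta')+b(\theta')e^{i\theta_1}
\]
with trigonometric polynomials $\widehat h$, $a$, $b$. The range of $q$ is
$[2-\om,10-\om]$, so the open set $\{|q|<2\}$ is not empty. For $\theta'$ in this set
there is $s\in(0,\pi)$ with $2\cos s=q(\theta')$. By i), $\widehat f$ vanishes at
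$(s,\theta')$ and at $(-s,\theta')$, that is, $a+be^{is}=a+be^{-is}=0$. Hence $a=b=0$ on
an open set, and so identically. We conclude that $f=(H_0-\om)h$, where $h$ has finite
support.

iii) By Proposition \ref{lap0},
$R_0(\om\pm i\ve)f=h\pm i\ve R_0(\om\pm i\ve)h\to h$. Thus $g=h$, and
$(H-\om)h=f+Vg=0$. If $h\ne0$, take $x\in\supp h$ with the largest first coordinate.
At the point $x+(1,0,0)$ the equation $(H-\om)h=0$ reads $h(x)=0$, a contradiction.
So $h=0$ and $f=0$.
\end{proof}

\begin{prop}\label{lap}
Let $V\in\cV$, and let $\lambda$ be a real point with $d^\pm(\lambda)\ne0$, for instance
any point of $(0,12)$. Then $R$ extends from $\C_\pm$ to a neighbourhood of $\lambda$ in
$\overline{\C}_\pm$ as a $B(\si,-\si)$-valued function $R^\pm$, which is H\"older
continuous with exponent $1/2$.
\end{prop}

\begin{proof}
By Proposition \ref{lap0}, $T^\pm$ has this H\"older continuity in $B(\si,\si)$. It is
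invertible at $\lambda$, so near $\lambda$ its inverse exists and has the same
continuity. It remains to use the identity $R=R_0(I+VR_0)^{-1}$.
\end{proof}

\subsection{Asymptotics near critical points}

Only the two edges of the spectrum impose a condition on the potential.

\begin{definition}\label{gen}
i) A potential $V\in\cV$ is {\em regular} if $d(0)\ne0$ and $d(12)\ne0$.\\
ii) As in \cite{K}, a property is {\em generic} if, for each $V\in\cV$, the real
$\alpha$ for which it fails for $\alpha V$ form a discrete set.
\end{definition}

Regularity is generic. Indeed, when $V$ is replaced by $\alpha V$, the determinant
$d(\om)$ becomes a polynomial in $\alpha$ which equals $1$ at $\alpha=0$, and so has
finitely many roots.

\begin{cor}\label{stone}
For regular $V$, statements a) and b) of the Introduction hold. The function
$E(\om)=(R^+(\om)-R^-(\om))/(2\pi i)$ is continuous on $[0,12]$ in $B(\si,-\si)$, and
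\begin{equation}\label{spec}
 F(H)P_c=\int_0^{12}F(\om)E(\om)\,d\om,\qquad F\in C[0,12].
\end{equation}
\end{cor}

\begin{proof}
Proposition \ref{lap} now applies at every point of $[0,12]$. This gives a) and b), and
shows that $R(\om\pm i\ve)\to R^\pm(\om)$ uniformly on an open interval containing
$[0,12]$. By Stone's formula, for $f,g\in l^2_\si$ the corresponding spectral measure of
$H$ equals $\langle E(\om)f,g\rangle\,d\om$ on that interval.
\end{proof}

\section{Long-time asymptotics}\label{s-time}

\begin{theorem}\label{thm}
Let $\si>3/2$. The asymptotics \eqref{main} hold for every regular $V\in\cV$, and hence
for generic $V\in\cV$.
\end{theorem}

The theorem rests on the next lemma, which turns square integrability into pointwise
decay. In view of \S\ref{s-KG} we do not assume self-adjointness, and functions on
$\Z^3$ may take values in $\C$ or in $\C^2$.

\begin{lemma}\label{ric}
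Let $A=A_0+Q$, where $A_0$ is bounded in $l^2$ and $Q\in B(-\si,\si)$. Let $P$ be a
projection which commutes with $A$ and is bounded in $l^2$ and in $l^2_{\pm\si}$. Put
\[
 G(t)=e^{-itA_0},\quad W(t)=e^{-itA}P,\quad
 u(t)=\|QW(t)\|_{\si,\si}+\|W(t)Q\|_{-\si,-\si}.
\]
Suppose that $\|G(t)\|_{\si,-\si}\le C(1+t)^{-3/2}$ for $t\ge0$, and that
$u\in L^2(0,\infty)$. Then $\|W(t)\|_{\si,-\si}\le Ct^{-3/2}$ for $t>0$.
\end{lemma}

\begin{proof}
The function $u$ is continuous, since $W$ is norm continuous in $l^2$. Set
$Y(t)=1+\int_0^tu(s)ds$.

{\bf Step i).} For $a,b\ge0$ we use the two forms of the Duhamel formula:
\begin{align*}
 W(b)&=PG(b)-i\int_0^bW(r)Q\,G(b-r)\,dr,\\
 W(a)&=G(a)P-i\int_0^aG(a-s)\,QW(s)\,ds .
\end{align*}
In the product $W(b)W(a)$ the two free groups merge into one:
\begin{align*}
 W(a+b)={}&PG(b+a)P-i\int_0^aP\,G(b+a-s)\,QW(s)\,ds\\
 &-i\int_0^bW(r)Q\,G(b-r+a)\,P\,dr\\
 &-\int_0^b\!\!\int_0^aW(r)Q\,G(b-r+a-s)\,QW(s)\,ds\,dr .
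\end{align*}
In each term we estimate the factor to the right of $G$ in $B(\si,\si)$, and the factor
to the left in $B(-\si,-\si)$. For $G$ itself the hypothesis gives
\[
 \|G(\tau+\tau')\|_{\si,-\si}\le C\rho(\tau)\rho(\tau'),\qquad
 \rho(\tau)=(1+\tau)^{-3/4},\quad\tau,\tau'\ge0 .
\]
The resulting bound factorizes:
\begin{equation}\label{fact}
 \|W(a+b)\|_{\si,-\si}\le Cv(a)v(b),\qquad v(a)=\rho(a)+\int_0^a\rho(a-s)u(s)\,ds .
\end{equation}

{\bf Step ii).} By \eqref{fact}, $\|W(t)\|_{\si,-\si}^{1/2}\le C(v(a)+v(t-a))$ for every
$a\in[0,t]$. Integration in $a$ gives
\[
 t\,\|W(t)\|_{\si,-\si}^{1/2}\le 2C\int_0^tv(a)\,da
 \le 2C\,Y(t)\int_0^t\rho(\tau)\,d\tau\le 8C\,t^{1/4}Y(t).
\]
In other words,
\begin{equation}\label{key}
 \|W(t)\|_{\si,-\si}\le Ct^{-3/2}Y(t)^2,\qquad t>0 .
\end{equation}

{\bf Step iii).} It remains to show that $Y$ is bounded. Since
$u(t)\le2\|Q\|_{-\si,\si}\|W(t)\|_{\si,-\si}$, the bound \eqref{key} implies
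$Y'\le C_0t^{-3/2}Y^2$. Dividing by $Y^2$ and integrating, we find
\begin{equation}\label{inv}
 \frac1{Y(t)}\ge\frac1{Y(t_0)}-\frac{2C_0}{\sqrt{t_0}},\qquad t\ge t_0>0 .
\end{equation}
On the other hand, $Y(t)\le Y(\tau)+\sqrt t\,\|u\|_{L^2(\tau,\infty)}$ for all
$t\ge\tau\ge0$, whence $Y(t)=o(\sqrt t)$ as $t\to\infty$. So the right-hand side of
\eqref{inv} is positive for some $t_0$, and $Y$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We apply Lemma \ref{ric} with $A_0=H_0$, $Q=V$ and $P=P_c$, so that $W(t)$ is the
operator in \eqref{main}. The bound on $G$ is Lemma \ref{free}. If $w\in l^2$ and
$Hw=\mu_jw$, then $\widehat w=-\widehat{Vw}/(\phi-\mu_j)$ is smooth on $T^3$, and so
$w\in l^2_\si$. Hence $P_c$ is bounded in $l^2_{\pm\si}$.

Let $\delta_x$ be the indicator of the point $x$. Since $S$ is finite and
$W(t)^*=W(-t)$,
\begin{equation}\label{u}
 u(t)\le C\sum_{x\in S}\big(\|W(t)\delta_x\|_{-\si}+\|W(-t)\delta_x\|_{-\si}\big).
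\end{equation}
By \eqref{spec}, $W(t)\delta_x=\int_0^{12}e^{-it\om}E(\om)\delta_x\,d\om$. This is the
Fourier transform of a bounded, compactly supported function with values in the Hilbert
space $l^2_{-\si}$. Thus $u\in L^2$ by Plancherel's theorem. The lemma gives \eqref{main}
for $t\to+\infty$, and the case $t\to-\infty$ follows by taking adjoints.
\end{proof}

\begin{remark}
i) Regularity is also necessary, so the theorem covers every $V\in\cV$ for which the
asymptotics of \cite{K} are true. Indeed, \eqref{main} implies that
$R(\om)P_c=i\int_0^\infty e^{i\om t}W(t)dt$ is bounded in $B(\si,-\si)$ on $\C_+$. Then
$T^+(\om)^{-1}=I-VR(\om)$ stays bounded in $B(\si,\si)$ as $\om\to0$ or $\om\to12$ in
$\C_+$, and so $T(0)$ and $T(12)$ are injective.\\
ii) For $0\le\si<3/2$ the estimate fails already when $V=0$. By Parseval's identity
$\sum_z|z|^2|U_0(t,z)|^2=6t^2$, and Jensen's inequality gives
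$\|U_0(t)\delta_0\|_{-\si}\ge(1+6t^2)^{-\si/2}$.
\end{remark}

\section{Klein-Gordon equation}\label{s-KG}

For the pair $\Psi=(\psi,\dot\psi)$, equation \eqref{KG} reads $i\dot\Psi=\bH\Psi$, where
\[
 \bH=\bH_0+\mathbf V,\qquad
 \bH_0=\begin{pmatrix}0&i\\-i(H_0+m^2)&0\end{pmatrix},\qquad
 \mathbf V=\begin{pmatrix}0&0\\-iV&0\end{pmatrix}.
\]
Assume that $-m^2$ is not an eigenvalue of $H$. This means $d(-m^2)\ne0$, which again
excludes only finitely many multiples $\alpha V$ of a given potential. On the range of
$P_j\oplus P_j$ we have $\bH^2=m^2+\mu_j\ne0$. Hence $P_j\oplus P_j$ is the sum of the
eigenprojections $\bP_j^\pm=\frac12(I+\bH/\nu_j^\pm)(P_j\oplus P_j)$ of $\bH$, with the
eigenvalues $\nu_j^\pm=\pm\sqrt{m^2+\mu_j}$.

\begin{theorem}\label{thmKG}
Let $\si>3/2$ and $m>0$. If $V\in\cV$ is regular and $d(-m^2)\ne0$, which is the generic
case, then
\[
 e^{-it\bH}-\sum_\pm\sum_{j=1}^ne^{-it\nu_j^\pm}\bP_j^\pm=\cO(t^{-3/2}),\qquad t\to\infty,
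\]
in the norm of operators from $l^2_\si\oplus l^2_\si$ to $l^2_{-\si}\oplus l^2_{-\si}$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{ric} with $A_0=\bH_0$, $Q=\mathbf V$ and $P=P_c\oplus P_c$. The
operator to be estimated is $W(t)$. Put
\[
 M(t,\om)=\begin{pmatrix}\cos t\nu&\nu^{-1}\sin t\nu\\-\nu\sin t\nu&\cos t\nu\end{pmatrix},
 \qquad\nu=\nu(\om)=\sqrt{m^2+\om},\quad0\le\om\le12 .
\]
Then $G(t)=M(t,H_0)$ and $W(t)=M(t,H)P$. The entries of $M$ are linear combinations of
the functions $F_k(\pm t,\om)$, where $F_k(t,\om)=\nu^ke^{-it\nu}$ and $k=0,\pm1$. Two
hypotheses of the lemma have to be checked.

i) {\em Decay of $G$.} The operators $F_k(t,H_0)$ are bounded in $l^2$ uniformly in $t$.
Their convolution kernels are
\[
 \frac1{8\pi^3}\int_{T^3}p(\theta)^ke^{-i(tp(\theta)+z\theta)}d\theta,
 \qquad p=\sqrt{m^2+\phi}\in C^\infty(T^3).
\]
The critical points of $p$ form the set $\{0,\pi\}^3$, where the Hessian
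$p''=\phi''/(2p)$ is nondegenerate. Let $\zeta$ be a smooth cutoff, equal to $1$ near
these points and supported in small neighbourhoods of them on which $\det p''\ne0$.

We use the following form of the stationary phase estimate
\cite[Ch.~VIII, \S3, Theorem 1]{St}: a smooth compactly supported density on a
hypersurface in $\R^4$ with nonzero Gaussian curvature has Fourier transform
$\cO(|\xi|^{-3/2})$. Applied to the graph of $p$ with $\xi=(z,t)$, it shows that the part
of the integral with the factor $\zeta$ is $\cO(|t|^{-3/2})$, uniformly in $z$. On
$\supp(1-\zeta)$ we have $|\nabla p|\ge2c>0$, and so $|t\nabla p+z|\ge c|t|$ if
$|z|\le c|t|$. For such $z$, two integrations by parts bound the remaining part by
$Ct^{-2}$. Thus the kernels satisfy the bound \eqref{ker} for $|z|\le c|t|$, $|t|\ge1$.
The end of the proof of Lemma \ref{free}, with the ball $|x|\le c|t|/2$, now gives the
required decay.

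ii) {\em Square integrability.} As in \eqref{u}, $u(t)$ is at most a constant times the
sum of the norms $\|F_k(\pm t,H)P_c\delta_x\|_{-\si}$ over $x\in S$, $k=0,\pm1$ and both
signs. By \eqref{spec},
\[
 F_k(t,H)P_c\delta_x=\int_m^{\sqrt{m^2+12}}e^{-it\nu}\,2\nu^{k+1}E(\nu^2-m^2)\delta_x\,d\nu ,
\]
and Plancherel's theorem again gives $u\in L^2$.
\end{proof}

\section{Appendix. Asymptotic completeness}

The scattering asymptotics of \cite[Appendix C]{K} follow from \eqref{main} by the same
standard argument as there, and so they also hold with the smaller weight.

\begin{cor}
Let $V\in\cV$ be regular and $\psi_0\in l^2_\si$ with $\si>3/2$. There exist
$\varphi_\pm\in l^2$ such that the solution of \eqref{Schr} satisfies
\[
 \Big\|\psi(\cdot,t)-\sum_{j=1}^ne^{-it\mu_j}P_j\psi_0-U_0(t)\varphi_\pm\Big\|_{l^2}
 =\cO(|t|^{-1/2}),\qquad t\to\pm\infty .
\]
\end{cor}

\begin{proof}
Put $f(s)=Ve^{-isH}P_c\psi_0$. By Theorem \ref{thm},
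$\|f(s)\|_{l^2}\le C(1+|s|)^{-3/2}$. Hence
$\varphi_\pm=P_c\psi_0-i\int_0^{\pm\infty}U_0(-s)f(s)ds$ belongs to $l^2$. By the Duhamel
formula the difference to be estimated equals $i\int_t^{\pm\infty}U_0(t-s)f(s)ds$, and
its norm is $\cO(|t|^{-1/2})$.
\end{proof}

\end{document}
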